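\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand\R{\mathbb R}
\newcommand\1{\mathds 1}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cP{\mathcal P}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\cX{\mathcal X}
\newcommand\Av{\operatorname{Av}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{d}}
\newcommand\dv{\operatorname{div}}
\newcommand\hy[1]{\textnormal{\textbf{(#1)}}}
\newcommand\step[2]{\medskip\noindent\textbf{Step #1.} \textit{#2.}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Admissible Domains in the Thermodynamic Limit\\ of Quantum Coulomb Systems}
\author{Claude}
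\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl, Lewin and Solovej gave six conditions on a function $E$ of bounded open sets of $\R^3$ under which $E(\Omega_n)/|\Omega_n|$ converges along Fisher-regular sequences of diameter $O(|\Omega_n|^{1/3})$. We prove their theorem without strong subadditivity of the entropy. We also remove the diameter bound, outright for periodic energies and after an average over translations in general.

We then show that the six conditions do not give convergence along all van Hove sequences, even of boxes. The first five give it precisely for asymptotically convex domains of bounded eccentricity. For the quantum crystal, a screening argument nevertheless yields the limit along every van Hove sequence with a uniform cone property.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

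The free energy of a large piece of matter should be proportional to its volume, with a constant that does not depend on its shape:
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{E(\Omega_n)}{|\Omega_n|}=\bar e.
\end{equation}
The natural hypothesis on the domains is that of van Hove: a boundary layer of fixed thickness has negligible volume. It allows thin plates, long rods and scattered unions. For Coulomb forces, whose range is infinite, the known theorems ask for more.

After stability of matter had been established by Dyson and Lenard \cite{DL}, Lieb and Lebowitz \cite{LL} proved \eqref{limit} for quantum electrons and nuclei, in van Hove domains that fill a fixed fraction of a ball. Fefferman \cite{F} treated the crystal, for dilates of a convex set. Hainzl, Lewin and Solovej \cite{1} then isolated abstract conditions \hy{A1}--\hy{A6}, built on the Graf--Schenker inequality \cite{GS}, and verified them for three models in \cite{2}. Their main theorem gives \eqref{limit} if the boundary is regular in the sense of Fisher \cite{Fi}, with a power-law modulus, and if
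\begin{equation}\label{diam}
\diam(\Omega_n)\le C|\Omega_n|^{1/3}.
\end{equation}
Condition \hy{A6} decomposes the energy into one-body terms, pair interactions and a strongly subadditive entropy. Both restrictions on the domains remain in the work of Blanc and Lewin on disordered crystals \cite{BL}, and Fisher regularity is also assumed in the recent paper \cite{CL}. We know of no earlier improvement of the abstract theorem.

In this paper we study which of these hypotheses are needed.
\begin{itemize}
\item Ordinary subadditivity of the entropy is enough, the modulus of regularity is arbitrary, and \eqref{diam} can be dropped (Theorem \ref{thm:fisher}). For some non-periodic energies, dropping \eqref{diam} requires an average over translations.
\item The extension to all van Hove sequences is false. Among convex domains, Fisher's condition is necessary and sufficient (Theorem \ref{thm:hove}).
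\item Without \hy{A6}, the limit is guaranteed exactly for the domains which are asymptotically convex with bounded eccentricity (Theorem \ref{thm:convex}).
\item For the crystal, \eqref{limit} does hold along all van Hove sequences, provided there is room for electrons near each nucleus (Theorem \ref{thm:crystal}).
\end{itemize}

As in \cite{1}, the upper bound of Theorem \ref{thm:fisher} is obtained by placing the domain in a large reference set. Without \eqref{diam} it fills a negligible part of that set, so we insert many disjoint translates at once. A random choice of exactly half of the tiles of each translate then turns a lower bound on the interaction into an upper bound.

Theorem \ref{thm:crystal} uses a property which \hy{A1}--\hy{A6} do not record: independent states can be glued together once their mean electric field has been screened. Cutting off the field and compensating in a boundary layer is an idea from the study of classical Coulomb energies \cite{ACO,SS,AS}. We combine it with the electron clouds of \cite{F,2} and a packing argument in the manner of \cite{LL}.

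The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Statements from \cite{1,2} are numbered as in the arXiv versions.

\section{Thermodynamic Limit for General Sequences}\label{sec:results}

\subsection{Definitions}

\subsubsection*{Sequences of domains}
Let $\cM$ be the family of bounded open subsets of $\R^3$, and let
$$\partial_r\Omega=\{x\in\Omega:\ \dist(x,\R^3\setminus\Omega)\le r\}.$$

\begin{definition}
Let $\{\Omega_n\}\subset\cM$ with $|\Omega_n|\to\infty$. It is a \emph{van Hove sequence} if $|\partial_r\Omega_n|/|\Omega_n|\to0$ for every $r>0$. It is a \emph{Fisher sequence} if
$$b(t):=\limsup_{n\to\infty}\frac{|\partial_{t|\Omega_n|^{1/3}}\Omega_n|}{|\Omega_n|}\longrightarrow0\qquad\text{as }t\to0.$$
\end{definition}

The domains of \cite{1} belong to a class $\cR_\eta$, defined by
$$\big|\{x:\dist(x,\partial\Omega)\le t|\Omega|^{1/3}\}\big|\le\eta(t)|\Omega|\qquad(0\le t<t_0),$$
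where $\eta(t)=at^p$ and $0<p\le1$. Every sequence in $\cR_\eta$ with diverging volume is a Fisher sequence.

\subsubsection*{The reference set and the tiling}
Let $G=\R^3\rtimes SO(3)$, with Haar measure $d\lambda=du\,dR$, where $dR$ has mass one. Fix a bounded open convex set $\triangle\ni0$ and write
$$\Av_\ell f(g)=\frac1{|\ell\triangle|}\int_Gf(g)\,d\lambda(g),\qquad\text{so that}\quad\Av_\ell\1_{g\ell\triangle}(x)=1.$$
We consider classes $\cR\subseteq\cR'\subseteq\cM$, a constant $\delta>0$, and the following properties.
\begin{description}
\item[(G1)] $\cR$ is $G$-invariant and contains $\emptyset$ and all $\ell\triangle$, $\ell\ge1$.
\item[(G2)] $\triangle$ is a polyhedron. For some discrete cocompact subgroup $\Gamma\subset G$, the sets $\mu\triangle$, $\mu\in\Gamma$, are disjoint and their closures cover $\R^3$.
\item[(G3)] Let $A_{\tau,\ell,g}(\Omega)$ be the union of the tiles $\ell g\mu(1+\tau)\triangle$, $\mu\in\Gamma$, which lie in $\Omega$ at distance more than $\delta$ from $\partial\Omega$. There are $\ell_0,\ell_1>0$ such that $A_{\tau,\ell,g}(\Omega)\in\cR'$ for all $\Omega\in\cR$, $g\in G$, $0\le\tau\le1$ and $\ell_0\le\ell\le\ell_1|\Omega|^{1/3}$.
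\end{description}
These follow from (P1)--(P5) of \cite{1}. We do not require $\cR\subseteq\cR_\eta$, so $\cR=\cR'=\cM$ is allowed. Put $|\Omega|_{\rm reg}=\inf\{|\tilde\Omega|:\Omega\subseteq\tilde\Omega\in\cR\}$.

\subsubsection*{Assumptions on the energy}
We recall the conditions of \cite{1} on $E:\cM\to\R$. They involve a constant $\kappa$, a function $\hat e$ on $\cR$, and a function $\alpha\ge0$ vanishing at infinity. Below, $\ell,L\ge1$.
\begin{description}
\item[(A1)] $E(\emptyset)=0$.
\item[(A2)] $E(\Omega)\ge-\kappa|\Omega|$ for $\Omega\in\cM$.
\item[(A3)] For nonempty $\Omega\in\cR$, the mean of $E(\Omega+u)/|\Omega|$ over $u\in B(0,L)$ differs from $\hat e(\Omega)$ by at most $\alpha(L)$.
\item[(A4)] If $\Omega\in\cR$, $\Omega'\in\cR'$, $\Omega'\subseteq\Omega$ and $\dist(\partial\Omega,\partial\Omega')>\delta$, then
$$E(\Omega)\le E(\Omega')+\kappa|\Omega\setminus\Omega'|+|\Omega|\alpha(|\Omega|).$$
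\item[(A5)] $E(\Omega)\ge(1-\alpha(\ell))\Av_\ell E(\Omega\cap g\ell\triangle)-\alpha(\ell)|\Omega|_{\rm reg}$ for $\Omega\in\cM$.
\item[(A6)] There is a function $\tau\ge0$ vanishing at infinity with the following property. For $T=hL\triangle$, with $h\in G$ and $L$ large enough, and for $\ell\ge1$, put $T_g=T\cap\ell g(1+\tau(\ell))\triangle$. There are real numbers $E_g$, $I_{g,g'}$, $s_g(\cP)$ such that, with
$$\Phi_g(\cP)=\sum_{\mu\in\cP}E_{g\mu}+\frac12\sum_{\mu\ne\nu\in\cP}I_{g\mu,g\nu}-s_g(\cP),$$
we have for all $g\in G$ and $\cP\subseteq\Gamma$:
\begin{description}
\item[(A6.1)] $E(T)\ge\Phi_g(\Gamma)-\alpha(\ell)|T|$.
\item[(A6.2)] $E\big(\bigcup_{\mu\in\cP}T_{g\mu}\big)\le\Phi_g(\cP)+\alpha(\ell)\big|\bigcup_{\mu\in\cP}T_{g\mu}\big|$.
\item[(A6.3)] $|\triangle|^{-1}\int_G\sum_{\mu\ne1}I_{g\mu,g}\,d\lambda(g)\ge-\alpha(\ell)|T|$.
\item[(A6.4)] $I_{g,g'}=0$ if $T_g$ or $T_{g'}$ is empty.
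\item[(A6.5)] $s_g\le0$, with equality on $\emptyset$ and on singletons.\footnote{In \cite{1} the sign is deduced by induction from the other conditions, and is then used for infinite sets $\cP$ as well. We state it explicitly.}
\item[(A6.6$'$)] $s_g(\cP_1\cup\cP_2)\le s_g(\cP_1)+s_g(\cP_2)$ for disjoint $\cP_1,\cP_2$.
\end{description}
\end{description}
The last condition is weaker than its counterpart in \cite{1}, which is
\begin{equation}\label{SSA}
s_g(\cP_1\cup\cP_2\cup\cP_3)+s_g(\cP_2)\le s_g(\cP_1\cup\cP_2)+s_g(\cP_2\cup\cP_3)
\end{equation}
for disjoint sets.

Under \hy{G1} and \hy{A1}--\hy{A5}, Theorem 1 of \cite{1} applies to the class formed by $\emptyset$ and the sets $g\ell\triangle$. It provides a number $\bar e$ such that
\begin{equation}\label{reference}
\lim_{\ell\to\infty}\ \sup_{g\in G}\left|\frac{E(g\ell\triangle)}{|\ell\triangle|}-\bar e\right|=0.
\end{equation}

\subsection{Thermodynamic limit for Fisher sequences}

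\begin{thm}[Limit for Fisher sequences]\label{thm:fisher}
Assume \hy{G1}--\hy{G3} and \hy{A1}--\hy{A6}. For every Fisher sequence $\{\Omega_n\}\subseteq\cR$ and every $r_n\to\infty$,
\begin{equation}\label{averaged}
\lim_{n\to\infty}\frac1{|B(0,r_n)|}\int_{B(0,r_n)}\left|\frac{E(\Omega_n+u)}{|\Omega_n|}-\bar e\right|du=0.
\end{equation}
Moreover, $E(\Omega_n)/|\Omega_n|\to\bar e$ in each of the following cases:
\begin{itemize}
\item[(a)] $\diam(\Omega_n)|\Omega_n|^{-1/3}$ is bounded;
\item[(b)] $E$ is periodic with respect to a lattice of rank three;
\item[(c)] $\cR'=\cR$ or, more generally, the assumptions also hold for two further pairs $(\cR',\cR'')$ and $(\cR'',\cR''')$, possibly with other constants and error functions.
\end{itemize}
\end{thm}

Case (a) contains \cite[Theorem 2]{1}. Case (c) applies, for instance, if the assumptions hold for every $\eta$ with a pair $(\cR_\eta,\cR_{\eta'})$. In general the average cannot be omitted.

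\begin{prop}[The average is needed]\label{prop:average}
Assume \hy{G2}. There are a dilation-invariant class $\cR\subseteq\cR_\eta$ and an energy $E$ satisfying the assumptions of Theorem \ref{thm:fisher}, with $\cR'=\cM$ and $s_g=0$, such that \eqref{limit} fails along a sequence in $\cR$ with diverging volume.
\end{prop}

Here, as in \cite{1}, dilation-invariant refers to factors at least one.

\subsection{Failure of the limit for van Hove sequences}
Let $h_\Omega(x)=|\Omega\cap(\Omega+x)|/|\Omega|$.

\begin{definition}
A sequence $\{\Omega_n\}$ is \emph{anisotropic} if, along a subsequence and for some $a_n\to\infty$, the functions $h_{\Omega_n}(a_n\,\cdot)$ converge pointwise to a continuous function which equals $1$ on a line through the origin, but not everywhere.
\end{definition}

\begin{thm}[Counterexamples]\label{thm:hove}
For every anisotropic sequence there is a translation-invariant energy $E$, satisfying \hy{A1}--\hy{A5} with $\cR=\cR'=\cM$, such that
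$$\limsup_{n\to\infty}\frac{E(\Omega_n)}{|\Omega_n|}>\bar e.$$
Under \hy{G2}, this energy also satisfies \hy{A6} for every $T\in\cM$ with $s_g=0$, and hence \eqref{SSA}.
\end{thm}

\begin{lemma}\label{lem:aniso}
Let $\{\Omega_n\}$ be a van Hove sequence with open convex subsets $K_n\subseteq\Omega_n$ such that $|K_n|/|\Omega_n|\to1$. If $\diam(K_n)|K_n|^{-1/3}$ is unbounded, then $\{\Omega_n\}$ is anisotropic.
\end{lemma}

Every open convex set satisfies
\begin{equation}\label{layer}
|\partial_rK|\le r\operatorname{area}(\partial K)\le Cr\diam(K)^2.
\end{equation}
Thus a van Hove sequence of convex sets is either Fisher or anisotropic. For such sequences, \emph{the conditions \hy{A1}--\hy{A6} with $\cR=\cM$ imply \eqref{limit} if and only if the sequence is Fisher}. The failure occurs for boxes whose aspect ratio diverges arbitrarily slowly, so the length $|\Omega_n|^{1/3}$ in Fisher's condition cannot be replaced by any $o(|\Omega_n|^{1/3})$.

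Adding \eqref{diam} to van Hove's condition does not help either: the sets $\{x\in(0,n^2)^3:\sin(x_1/n)>0\}$ are anisotropic, with $a_n=n$. For subadditive set functions on a lattice, a failure along van Hove sequences is known; see \cite[Appendix A.3.3]{EFS}.

\subsection{Thermodynamic limit without the local decomposition}

\begin{thm}[Limit for convex domains]\label{thm:convex}
Consider the following property of a van Hove sequence $\{\Omega_n\}$:
\begin{description}
\item[(C)] There are open convex sets $K_n\subseteq\Omega_n$ with $|K_n|/|\Omega_n|\to1$ and $\diam(K_n)\le C|K_n|^{1/3}$.
\end{description}
\begin{itemize}
\item[(i)] Assume \hy{G1} and \hy{A1}--\hy{A5}. If $\{\Omega_n\}\subseteq\cR$ satisfies \hy{C}, and $\cR'$ contains the open convex subsets of $K_n$ of volume at least $|K_n|/2$, then \eqref{limit} holds.
\item[(ii)] If \hy{C} fails, then \eqref{limit} fails for some translation-invariant energy satisfying \hy{A1}--\hy{A5} with $\cR=\cR'=\cM$.
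\end{itemize}
\end{thm}

So \hy{A6} cannot be removed from Theorem \ref{thm:fisher}, but neither \hy{A6} nor a tiling is needed for balls, cubes or the domains of \cite{F}.

\subsection{Thermodynamic limit of the crystal for van Hove sequences}
Let $\cL\subset\R^3$ be nonempty, locally finite and periodic under a lattice $\Lambda$ of rank three. It carries $\Lambda$-periodic charges $z_R>0$. The Coulomb energy of charges $c_i$ at points $x_i$ is
$$V(c)=\sum_{i<j}\frac{c_ic_j}{|x_i-x_j|}.$$
Given $\Omega\in\cM$ and $0\le y_R\le z_R$, let $V_y$ be this energy for electrons of charge $-1$ together with charges $y_R$ at $R\in\cL\cap\Omega$. On the fermionic Fock space over $L^2(\Omega)$, let $\cT=\sum_i(-\Delta_i)$ be the Dirichlet kinetic energy and $\cN$ the number operator.

By a state we mean a density matrix $\omega$ commuting with $\cN$, with bounded particle number and finite kinetic energy. Its entropy is $S(\omega)=-\operatorname{tr}\omega\log\omega$. For a temperature $T_0\ge0$ and a chemical potential $\mu_0\in\R$, put
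$$\cF(\omega,y)=\langle\cT+V_y-\mu_0\cN\rangle_\omega-T_0S(\omega),\qquad E(\Omega,y)=\inf_\omega\cF(\omega,y).$$
Then $E(\Omega,z)$ is the grand-canonical free energy of the crystal.

\begin{thm}[Limit for the crystal]\label{thm:crystal}
There is $\bar e=\bar e(T_0,\mu_0)\in\R$ such that $E(\Omega_n,z)/|\Omega_n|\to\bar e$ for every van Hove sequence whose members satisfy, for some fixed $\varepsilon\in(0,1]$,
\begin{description}
\item[(B)] every point of $\cL\cap\Omega$ is within distance $1/\varepsilon$ of the center of a ball of radius $\varepsilon$ contained in $\Omega$.
\end{description}
\end{thm}

Condition \hy{B} follows from a uniform interior cone property. In \cite[Theorem 6]{2} the domains must have interior and exterior cones, satisfy \eqref{diam}, and lie in $\cR_\eta$ with $\eta$ linear. That theorem also covers defects and the Hartree--Fock model, which we do not treat.

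\section{Proofs}\label{sec:proofs}
We write $F(\Omega)=E(\Omega)-\bar e|\Omega|$. The positive constants $c,C$ may change from line to line. By \hy{A5},
\begin{equation}\label{A5F}
F(\Omega)\ge(1-\alpha(\ell))\Av_\ell F(\Omega\cap g\ell\triangle)-C\alpha(\ell)|\Omega|_{\rm reg}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:fisher}: limit for Fisher sequences}

\step1{Lower bound} We use a variant of \cite[Lemma 5]{1}.

\begin{lemma}\label{lem:lower}
Assume \hy{G1} and \hy{A1}--\hy{A5}. There is a function $\beta_1$ vanishing at infinity such that, for all large $r$ and all $\Omega\in\cM$,
$$F(\Omega)\ge-C|\partial_r\Omega|-\beta_1(r)|\Omega|_{\rm reg}.$$
\end{lemma}

\begin{proof}
Take $\ell=r/\diam\triangle$. If $g\ell\triangle\subseteq\Omega$, use \eqref{reference}. Otherwise $\Omega\cap g\ell\triangle\subseteq\partial_r\Omega$, and we use \hy{A2}. In both cases
$$F(\Omega\cap g\ell\triangle)\ge-o(1)|\Omega\cap g\ell\triangle|-C|\partial_r\Omega\cap g\ell\triangle|,$$
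uniformly as $r\to\infty$. Insert this in \eqref{A5F}.
\end{proof}

Hence, for any van Hove sequence in $\cR$,
\begin{equation}\label{lower}
\inf_{u\in\R^3}F(\Omega_n+u)\ge-o(|\Omega_n|).
\end{equation}

\step2{A sampling inequality}

\begin{lemma}\label{lem:sample}
Let $\cI$ be finite, and let $Q(\cP)=\sum_{\{\mu,\nu\}\subseteq\cP}J_{\{\mu,\nu\}}$ be a sum over the two-element subsets of $\cP\subseteq\cI$. Suppose that $Q(\cI)\le q$ and that $Q(\cP)\ge-q$ for all $\cP$. If $\cP_1,\dots,\cP_m$ are disjoint, with at most $M\ge1$ elements each, then
$$\sum_{j=1}^mQ(\cP_j)\le5Mq.$$
\end{lemma}

\begin{proof}
We may take $M$ to be an integer. Add new elements, on which $J$ vanishes, so that all $\cP_j$ have the same even cardinality $M'\in\{M,M+1\}$. Form a random set $X$ by choosing exactly half of each $\cP_j$ uniformly, and each remaining element with probability $1/2$, all independently.

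Two distinct elements both belong to $X$ with probability $\frac14-\frac1{4(M'-1)}$ if they lie in the same $\cP_j$, and with probability $\frac14$ otherwise. Therefore
$$-q\le\mathbb E\,Q(X)=\frac14Q(\cI)-\frac1{4(M'-1)}\sum_jQ(\cP_j),$$
which gives the claim.
\end{proof}

\step3{Upper bound for disjoint families of tiles}

\begin{lemma}\label{lem:many}
There is a function $\beta_2$ vanishing at infinity with the following property. Let $\ell$ be large and $T=hL\triangle$ with $L\ge\ell$. There is $g\in G$ such that, writing $\cI=\{\mu:T_{g\mu}\ne\emptyset\}$ and $T_\cP=\bigcup_{\mu\in\cP}T_{g\mu}$,
$$\sum_{j=1}^mF(T_{\cP_j})\le M\beta_2(\ell)|T|$$
for all disjoint $\cP_1,\dots,\cP_m\subseteq\cI$ with at most $M\ge1$ elements each.
\end{lemma}

\begin{proof}
In this proof the $o(\cdot)$ terms refer to $\ell\to\infty$ and are uniform in all other data. Note that $\#\cI\le C|T|/\ell^3$.

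The quotient $G/\Gamma$ has measure $|\triangle|$, so the left side of \hy{A6.3} is the mean over $G/\Gamma$ of $\sum_{\mu\ne\nu}I_{g\mu,g\nu}$. Choose $g$ for which this sum is at least $-\alpha(\ell)|T|$. For $\cP\subseteq\cI$ put
$$a(\cP)=\sum_{\mu\in\cP}\big(E_{g\mu}-\bar e|T\cap\ell g\mu\triangle|\big),\qquad Q(\cP)=\frac12\sum_{\mu\ne\nu\in\cP}I_{g\mu,g\nu}.$$
The function $H=-s_g$ is nonnegative and superadditive, hence increasing. Enlarging a tile adds a volume $O(\tau(\ell)\ell^3)$, so \hy{A6.2} gives
\begin{equation}\label{upperP}
F(T_\cP)\le a(\cP)+Q(\cP)+H(\cP)+o(\ell^3)\,\#\cP.
\end{equation}

Each $T_{g\mu}$ is convex and lies in a tile of volume $O(\ell^3)$ belonging to $\cR$. Also $\partial_rT_\cP\subseteq\bigcup_{\mu\in\cP}\partial_rT_{g\mu}$ and $|T_\cP|_{\rm reg}\le|T|$. Lemma \ref{lem:lower} with $r=\sqrt\ell$ and \eqref{layer} therefore yield
\begin{equation}\label{lowerP}
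F(T_{g\mu})\ge-o(\ell^3),\qquad F(T_\cP)\ge-o(|T|).
\end{equation}
Applying \eqref{upperP} to singletons and summing, we find $a(\cP)\ge-o(|T|)$ for all $\cP\subseteq\cI$.

For $\mu\notin\cI$ we have $E_{g\mu}\ge0$, by \hy{A6.2}. Thus \hy{A6.1}, \hy{A6.4} and \eqref{reference} imply
$$a(\cI)+Q(\cI)+H(\cI)\le F(T)+o(|T|)=o(|T|).$$
Each term on the left is at least $-o(|T|)$, so each is $o(|T|)$. As in \cite[Lemma 6]{1}, it follows that $a(\cP)=a(\cI)-a(\cI\setminus\cP)$ and $H(\cP)$ are $o(|T|)$ for every $\cP\subseteq\cI$.

Now \eqref{upperP} and \eqref{lowerP} give $Q(\cP)\ge-o(|T|)$. By Lemma \ref{lem:sample}, $\sum_jQ(\cP_j)\le M\,o(|T|)$. Finally, sum \eqref{upperP} over the $\cP_j$, using $\sum_ja(\cP_j)=a(\bigcup_j\cP_j)$ and $\sum_jH(\cP_j)\le H(\cI)$.
\end{proof}

\step4{Existence of a good translate} Fix a small $t>0$ and write $\Omega=\Omega_n$, $v=|\Omega|$, $\ell=tv^{1/3}$. Up to a null set, $\Omega\setminus A_{\tau,\ell,g}(\Omega)\subseteq\partial_{C\ell}\Omega$. By \hy{G3} and \hy{A4},
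\begin{equation}\label{inner}
F(\Omega+u)\le F\big(A_{\tau,\ell,g}(\Omega+u)\big)+\big(Cb(Ct)+o(1)\big)v
\end{equation}
as $n\to\infty$, uniformly in $u$, $g$ and $\tau\le1$.

Let $U_n\subseteq\R^3$ be any set meeting every ball of radius $v^{1/3}$. We claim that
\begin{equation}\label{good}
\inf_{u\in U_n}F(\Omega_n+u)\le o(|\Omega_n|).
\end{equation}
Take $T=L\triangle$ with $L$ so large that $T/2$ contains $\Omega$, and also contains at least $c|T|/v$ disjoint balls of radius $2v^{1/3}$. Let $g$ be given by Lemma \ref{lem:many}. For $u\in U':=U_n\cap T/2$ we have $\Omega+u\subseteq T$, so
$$A_{\tau(\ell),\ell,g}(\Omega+u)=T_{\cP_u}\qquad\text{with}\quad1\le\#\cP_u\le M:=t^{-3}|\triangle|^{-1}.$$

Choose a maximal family $u_1,\dots,u_m\in U'$ for which the $\cP_{u_j}$ are disjoint. Fix $r_0\le1$ with $B(0,r_0)\subseteq\triangle$, so that each tile contains a ball $B(x_\mu,r_0\ell)$. By maximality, for each $u\in U'$ the set $\Omega+u$ contains one of the at most $mM$ selected tiles. For that tile, $B(u,r_0\ell)\subseteq x_\mu-\Omega$. Consequently
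$$ct^3|T|\le|U'+B(0,r_0\ell)|\le mMv.$$
By Lemma \ref{lem:many}, some $j$ satisfies
$$F(T_{\cP_{u_j}})\le\frac{M\beta_2(\ell)|T|}{m}\le Ct^{-9}\beta_2(\ell)\,v.$$
Insert this in \eqref{inner}, let $n\to\infty$, and then let $t\to0$. This proves \eqref{good}.

\step5{Conclusion} The function $u\mapsto E(\Omega_n+u)$ is bounded, by \hy{A2} and by \hy{A4} with $\Omega'=\emptyset$. Hence $\hat e(\Omega_n+u)=\hat e(\Omega_n)$ for all $u$. By \hy{A3}, the set
$$U_n=\{u:\ E(\Omega_n+u)/v\ge\hat e(\Omega_n)-\alpha(v^{1/3})\}$$
meets every ball of radius $v^{1/3}$. So \eqref{good} gives $\limsup\hat e(\Omega_n)\le\bar e$. Using \hy{A3} again, the mean of $F(\Omega_n+u)$ over $B(0,r_n)$ is at most $o(v)$. With \eqref{lower}, this proves \eqref{averaged}. In cases (a)--(c) only the upper bound remains.

In case (a), choose $T=hL\triangle\supseteq\Omega_n$ with $|T|\le Cv$. Lemma \ref{lem:many} with $m=1$ bounds the first term on the right of \eqref{inner}, for $u=0$, by $Ct^{-3}\beta_2(\ell)v$. Let $n\to\infty$ and $t\to0$.

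In case (b), take for $U_n$ the lattice of periods in \eqref{good}.

In case (c), put $A=A_{1,\ell,1}(\Omega_n)\in\cR'$ and $A'=A_{0,\ell,1}(A)\in\cR''$. The doubled tiles cover $\R^3$, so $A\supseteq\Omega_n\setminus\partial_{C\ell}\Omega_n$. With a larger $C$, the same holds for $A'$ up to a null set.

The closure of each tile of $A'$ is covered by the doubled tiles of $A$ which meet it. Up to scaling and the action of $\Gamma$, there are finitely many such coverings. Hence $\dist(A',\partial A)\ge c\ell$. Two applications of \hy{A4} give
$$F(\Omega_n)\le F(A'+u)+\big(Cb(Ct)+o(1)\big)v\qquad(|u|\le c\ell/2).$$
For fixed $t$, the sets $A'$ are unions of at most $M$ disjoint congruent tiles, so they form a Fisher sequence in $\cR''$. Average over $u$, apply \eqref{averaged} for the pair $(\cR'',\cR''')$, and let $t\to0$.\qed

\subsection{Proof of Theorem \ref{thm:hove}: counterexamples}

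\step1{A mean-field model} We use the unitary Fourier transform. For an even Borel function $m:\R^3\to[0,1]$ and real $\rho,\rho'\in L^2$, put
$$W(\rho,\rho')=\int m\,\overline{\hat\rho}\,\hat\rho',\qquad E(\Omega)=\min_{0\le\rho\le\1_\Omega}\Big\{W(\rho,\rho)+\int_\Omega(1-\rho)\Big\}.$$
The minimum exists by weak compactness. This energy is nonnegative and translation-invariant, and \hy{A1}--\hy{A4} hold on $\cM$ with $\kappa=1$. Since $W(\1_\Omega-\rho,\1_\Omega-\rho)\le\int_\Omega(1-\rho)$, we have
\begin{equation}\label{compare}
\tfrac12W(\1_\Omega,\1_\Omega)\le E(\Omega)\le W(\1_\Omega,\1_\Omega).
\end{equation}

Let $\nu$ be the average over rotations of the probability density $|\hat\1_\triangle|^2/|\triangle|$, and let $\nu_\ell=\ell^3\nu(\ell\,\cdot)$. Suppose that
\begin{equation}\label{superav}
m*\nu_\ell\le m+\alpha_0(\ell)\quad\text{everywhere},\qquad0\le\alpha_0(\ell)\to0.
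\end{equation}
Let $\rho$ be a minimizer for $\Omega$ and $\rho_g=\rho\1_{\ell g\triangle}$. Plancherel's formula in the translation variable gives
\begin{equation}\label{plancherel}
\frac1{|\triangle|}\int_GW(\rho_g,\rho_g)\,d\lambda(g)=\int(m*\nu_\ell)|\hat\rho|^2\le W(\rho,\rho)+\alpha_0(\ell)|\Omega|.
\end{equation}
As $\rho_g$ is admissible for $\Omega\cap\ell g\triangle$, this proves \hy{A5}.

For \hy{A6} with $T=\Omega$, take $\tau=0$, $s_g=0$ and
$$E_g=W(\rho_g,\rho_g)+\int_{\Omega\cap\ell g\triangle}(1-\rho),\qquad I_{g,g'}=2W(\rho_g,\rho_{g'}).$$
Then $\Phi_g(\cP)$ is the energy of the trial density $\sum_{\mu\in\cP}\rho_{g\mu}$. This gives \hy{A6.1} and \hy{A6.2}, and \hy{A6.4} is clear. The left side of \hy{A6.3} is $2|\triangle|^{-1}\int_G W(\rho-\rho_g,\rho_g)\,d\lambda(g)$, which is at least $-2\alpha_0(\ell)|\Omega|$ by \eqref{plancherel}.

Finally, averaging \eqref{compare} over the rotations of $\ell\triangle$ shows that
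$$0\le\bar e\le\limsup_{\ell\to\infty}\,(m*\nu_\ell)(0)\le m(0).$$

\step2{Functions concentrated near a plane} The probability measure $\sigma_n=|\hat\1_{\Omega_n}|^2dk/|\Omega_n|$ has characteristic function $h_{\Omega_n}$. By L\'evy's continuity theorem, its image under $k\mapsto a_nk$ converges weakly, along the subsequence, to a probability measure $\sigma\ne\delta_0$ supported on a plane $\Pi\ni0$. Choose $R>1$ such that
$$\Sigma=\{k\in\Pi:\ 1/R\le|k|\le R\}$$
has measure $\sigma(\Sigma)=2c_0>0$. For $0<\theta<1/(2R)$ put
$$f_\theta(k)=\min\left\{1,\frac{\log_+\big(\theta/\dist(k,\Sigma)\big)}{\log(1/\theta)}\right\}.$$
This function is even and continuous. It equals $1$ near $\Sigma$ and is supported in $1/(2R)\le|k|\le2R$. We claim that
\begin{equation}\label{slow}
\sup_{\ell>0}\ \sup_k\,(f_\theta*\nu_\ell-f_\theta)_+(k)\longrightarrow0\qquad\text{as }\theta\to0.
\end{equation}

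Fix $0<\gamma<1/2$ and let $d=\dist(k,\Sigma)$. We may assume $d>0$, since otherwise $f_\theta(k)=1$. If $\dist(k-q/\ell,\Sigma)\ge\gamma d$, then
$$f_\theta(k-q/\ell)\le f_\theta(k)+\frac{\log\gamma}{\log\theta}.$$
The remaining $q$ satisfy $|q|\ge\ell d/2$ and lie in a slab of width $2\gamma\ell d$ parallel to $\Pi$. If $\ell d\ge\gamma^{-1/2}$, they lie outside $B(0,\gamma^{-1/2}/2)$. If not, the slab has width at most $2\gamma^{1/2}$. As $\nu\in L^1$, their $\nu$-measure tends to zero with $\gamma$, uniformly in $k$ and $\ell$. Letting $\theta\to0$ and then $\gamma\to0$ proves \eqref{slow}.

\step3{Choice of the interaction} Choose $\theta_j$ so that the supremum in \eqref{slow} is at most $2^{-j}$. Then choose $n_j$ so that the functions $m_j=f_{\theta_j}(a_{n_j}\,\cdot)$ have disjoint supports and $\int m_j\,d\sigma_{n_j}\ge c_0$. Put $m=\sum_jm_j$, so that $0\le m\le1$ and $m(0)=0$.

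Each number $\sup_k(m_j*\nu_\ell-m_j)_+$ is at most $2^{-j}$, and it tends to zero as $\ell\to\infty$ because $m_j$ is uniformly continuous. Summing over $j$ gives \eqref{superav}. Thus $\bar e=0$, whereas $E(\Omega_{n_j})\ge c_0|\Omega_{n_j}|/2$ by \eqref{compare}.\qed

\subsection{Proof of Theorem \ref{thm:convex}: limit for convex domains}

We begin with (i), where the lower bound is \eqref{lower}. Put $\ell=|K_n|^{1/3}$. By Blaschke's selection theorem it suffices to consider a subsequence along which $(K_n-x_n)/\ell$ converges to a bounded open convex set $K\ni0$, for suitable $x_n$. Fix a small $\gamma>0$.

\step1{Approximation by intersections of reference sets} The dilates of $\triangle$ about a boundary point with a unique tangent plane exhaust an open half-space. Hence, for each $x\in\partial((1-\gamma)K)$, some set $hL\triangle$ contains $(1-2\gamma)\overline K$ while its closure avoids $x$. By compactness and convexity, there are finitely many $D_i=h_iL_i\triangle$ such that
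\begin{equation}\label{sandwich}
(1-2\gamma)\overline K\subset\bigcap_{i=1}^kD_i,\qquad\bigcap_{i=1}^k\overline{D_i}\subset(1-\gamma)K.
\end{equation}
These inclusions persist when each $h_i$ varies in a small neighborhood $O_i\subset G$.

\step2{Successive cuts} Let $A_1=x_n+\ell D_1$. By \eqref{reference}, $F(A_1)=o(\ell^3)$. By Lemma \ref{lem:lower} and \eqref{layer}, $F(A)\ge-o(\ell^3)$ uniformly over open convex $A\subseteq A_1$.

Suppose that $A_{i-1}\subseteq A_1$ is convex and $F(A_{i-1})\le o(\ell^3)$. Then \eqref{A5F} at scale $\ell L_i$ gives
$$\int_GF\big(A_{i-1}\cap(x_n+\ell hL_i\triangle)\big)\,d\lambda(h)\le o(\ell^3).$$
The integrand is at least $-o(\ell^3)$ and vanishes outside a fixed compact set. Since $\lambda(O_i)>0$, there is $h\in O_i$ for which $A_i=A_{i-1}\cap(x_n+\ell hL_i\triangle)$ satisfies $F(A_i)\le o(\ell^3)$.

By \eqref{sandwich}, for large $n$ the final set $A_k$ lies in $K_n$, at distance at least $c\gamma\ell$ from its boundary, and $|K_n\setminus A_k|\le C\gamma\ell^3$. So $A_k\in\cR'$, and \hy{A4} gives $F(\Omega_n)\le(C\gamma+o(1))|\Omega_n|$. Letting $\gamma\to0$ proves (i).

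\step3{Proof of (ii)} Consider
$$E(\Omega)=|\Omega|-\sup\{|K|:\ K\subseteq\Omega\text{ open and convex}\}.$$
It satisfies \hy{A1}--\hy{A4} with $\kappa=1$. For convex $K\subseteq\Omega$ we have $E(\Omega\cap g\ell\triangle)\le|(\Omega\setminus K)\cap g\ell\triangle|$, because $K\cap g\ell\triangle$ is convex. Averaging over $g$ and optimizing over $K$ gives \hy{A5}. Clearly $\bar e=0$.

If \eqref{limit} fails for this energy, we are done. Otherwise there are convex $K_n\subseteq\Omega_n$ with $|K_n|/|\Omega_n|\to1$. Since \hy{C} fails, Lemma \ref{lem:aniso} and Theorem \ref{thm:hove} provide a counterexample.\qed

\subsection{Proof of Theorem \ref{thm:crystal}: limit for the crystal}

Let $\triangle\ni0$ be a tetrahedron satisfying \hy{G2}, for instance a translate of one twenty-fourth of a cube. We use four known results.
\begin{itemize}
\item \emph{Stability} \cite[Theorem 3]{2}. One has $E(\Omega,y)\ge-C|\Omega|$ for all $\Omega\in\cM$. The constant depends only on $T_0$, $\mu_0$ and $\max z_R$, and not on the positions of the nuclei. By scaling, the same holds with $\cT/2$ in place of $\cT$.
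\item \emph{The Graf--Schenker inequality} \cite{GS}, \cite[Theorem 2]{2}:
$$V(c)\ge\Av_\ell V(c\1_{g\ell\triangle})-\frac C\ell\sum_ic_i^2,$$
where $cf$ denotes the charges $c_if(x_i)$.
\item \emph{Onsager's inequality} \cite{O}: $V(c)\ge-\sum_ic_i^2/d_i$, where $d_i=\min_{j\ne i}|x_i-x_j|$. It follows by spreading each charge over a sphere of radius $d_i/2$.
\item \emph{Localization in Fock space} \cite[Appendix]{2}, \cite{L}. For a function $0\le\theta\le1$ there is a state $\omega_\theta$ whose reduced density matrices are those of $\omega$, multiplied by $\theta$ in each variable. If $\sum_j\theta_j^2=1$ on $\Omega$, then $S(\omega)\le\sum_jS(\omega_{\theta_j})$.
\end{itemize}

Fix a real $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi^2=1$. For $\ell\ge1$ put
$$\theta_g=(\1_{g\ell\triangle}*\varphi^2)^{1/2},\qquad K_g=g\ell\triangle+B(0,1),\qquad K_g^+=K_g+B(0,3\ell^{2/3}).$$
We call $K_g$, with the charges $\theta_g^2(R)z_R$, a \emph{block} of size $\ell$. Define
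$$e_\ell=\inf_{g\in G}\frac{E(K_g,\theta_g^2z)}{|\ell\triangle|}\ge-C,\qquad\bar e=\limsup_{\ell\to\infty}e_\ell.$$

\step1{A priori estimates} Let $\chi\ge0$ be smooth and radial, with integral one and support in $B(0,r)$. The radius $r\le1$ is fixed in Step 2 in terms of $\varepsilon$ and $\cL$, and $2r$ is less than the distance between any two nuclei. Write $\tilde\rho=\rho*\chi$ and
$$D(f,f')=\iint\frac{f(x)f'(x')}{|x-x'|}\,dx\,dx'.$$
By Newton's theorem, $Y=|x|^{-1}-\chi*\chi*|x|^{-1}$ vanishes for $|x|\ge2r$, and $(|x|^{-1}-C)_+\le Y\le|x|^{-1}$.

\begin{lemma}\label{lem:apriori}
Suppose that $\cF(\omega,y)\le C_0|\Omega|$ and $\#(\cL\cap\Omega)\le C_0|\Omega|$. Let $\rho$ be the mean charge distribution, nuclei included. Then
$$\langle\cN\rangle_\omega+\Big\langle\sum_id_i^{-1}\Big\rangle_\omega+D(\tilde\rho,\tilde\rho)\le C|\Omega|,$$
where the sum runs over electrons and nuclei, and $C$ depends on $C_0$.
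\end{lemma}

\begin{proof}
Stability with $\cT/2$ and $\mu_0+1$ gives $\langle\cT+\cN\rangle_\omega\le C|\Omega|$. The free energy of the ideal Fermi gas in $\Omega$ is at least $-C|\Omega|$, so $\langle V_y\rangle_\omega\le C|\Omega|$ as well. For a configuration $\mathsf n=\sum_ic_i\delta_{x_i}$,
$$V(c)=\frac12D(\tilde{\mathsf n},\tilde{\mathsf n})-\frac12D(\chi,\chi)\sum_ic_i^2+\sum_{i<j}c_ic_jY(x_i-x_j).$$
Pairs of nuclei do not contribute to the last sum. The sum of $Y$ over electron--nucleus pairs is at most $C(\cT+\cN)$, by Hardy's inequality localized around each nucleus. It follows that
$$\Big\langle D(\tilde{\mathsf n},\tilde{\mathsf n})+\sum_{i<j}Y(x_i-x_j)\Big\rangle_\omega\le C|\Omega|.$$
Now use the convexity of $D$ and the bound $d_i^{-1}\le C+\sum_{j\ne i}Y(x_i-x_j)$.
\end{proof}

\step2{Gluing of blocks}

\begin{lemma}\label{lem:glue}
Given $\varepsilon$ and $C_0$, there are $\ell_*$ and $C$ with the following property. Let $\Omega$ satisfy \hy{B}. Let $K_j$ be finitely many blocks of sizes $\ell_j\ge\ell_*$ with $E(K_j,\theta_j^2z)\le C_0\ell_j^3$, such that the $K_j^+$ are disjoint subsets of $\Omega$. Then, with $\Omega^\circ=\Omega\setminus\bigcup_jK_j$,
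$$E(\Omega,z)\le\sum_jE(K_j,\theta_j^2z)+C|\Omega|^{1/2}|\Omega^\circ|^{1/2}.$$
\end{lemma}

\begin{proof}
\emph{Room for additional electrons.} Let $y_R=z_R(1-\sum_j\theta_j^2(R))$ be the charge not assigned to a block, and let $\cX=\{R\in\cL\cap\Omega:y_R>0\}$. Each $R\in\cX$ is at bounded distance from a ball of radius $\varepsilon$ in $\Omega^\circ$. If $R$ is farther than $2/\varepsilon$ from all blocks, this is \hy{B}. Otherwise $R$ is at bounded distance from the boundary of some convex set $K_j$, and we take an exterior tangent ball, which lies in $K_j^+$.

Each of these balls meets boundedly many others. For $r$ small, depending only on $\varepsilon$ and $\cL$, we can therefore select successively disjoint balls $B(x_R,3r)\subseteq\Omega^\circ$ with $|x_R-R|\le C$. In particular
\begin{equation}\label{count}
\#\cX\le C|\Omega^\circ|.
\end{equation}

\emph{The screening charge.} Take an almost minimizing state $\omega_j$ in each block, with mean charge $\rho_j$. Let $\cE_j=-\nabla(\tilde\rho_j*|x|^{-1})/(4\pi)$. Then $\dv\cE_j=\tilde\rho_j$ and, by Lemma \ref{lem:apriori},
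$$4\pi\|\cE_j\|_2^2=D(\tilde\rho_j,\tilde\rho_j)\le C\ell_j^3.$$
Put $s_j=\ell_j^{2/3}$. Let $0\le\zeta_j\le1$ equal $1$ within distance $s_j$ of $K_j$ and vanish beyond distance $2s_j$, with $|\nabla\zeta_j|\le1/s_j$. Then
$$\dv\sum_j\zeta_j\cE_j=\sum_j\tilde\rho_j+\sigma,\qquad\sigma:=\sum_j\nabla\zeta_j\cdot\cE_j.$$
The field $\cE_j$ is harmonic outside the support of $\tilde\rho_j$. By the mean value property,
$$|\nabla\zeta_j\cdot\cE_j|\le Cs_j^{-5/2}\|\cE_j\|_2\le C\ell_j^{-1/6}.$$

Let $C_R$ be the Voronoi cell of $R\in\cL$, and put $q_R=\int_{C_R}\sigma$. Take $\ell_*$ large. If $C_R$ meets the support of $\sigma$, then $R\in K_j^+\setminus K_j$ for some $j$, so $R\in\cX$ and $y_R=z_R\ge|q_R|$. Hence $0\le y_R-q_R\le2\max z$ for all $R\in\cX$.

\emph{The trial state.} In $B(x_R,r)$ we place a cloud with mean electron number $y_R-q_R$. It is a mixture of the vacuum and a translate of a fixed smooth Slater determinant with $\lceil2\max z\rceil$ electrons. Its density $n_R$ is bounded, and its own free energy is at most $C$.

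The trial state is the product of the $\omega_j$ and the clouds. Since the supports are disjoint, its free energy is at most $\sum_j\cF(\omega_j,\theta_j^2z)+C\#\cX+J$. Here $J$ is the Coulomb interaction between the mean charges of distinct subsystems, the subsystems being the blocks, the clouds and the point charges $y_R$.

Charges of equal sign in distinct subsystems are at distance at least $2r$, except for two parts of the same nucleus, which do not interact in $J$. Convolution with $\chi$ thus preserves every repulsion in $J$, weakens the attractions, and adds only positive terms. With $\rho$ the total mean charge, the positivity of $D$ gives
\begin{equation}\label{J}
2J\le D(\tilde\rho,\tilde\rho)-\sum_jD(\tilde\rho_j,\tilde\rho_j).
\end{equation}

\emph{The field energy.} We have
$$\tilde\rho=\dv\sum_j\zeta_j\cE_j+\sum_{R\in\cX}f_R,\qquad f_R=y_R\chi(\cdot-R)-\tilde n_R-\sigma\1_{C_R}.$$
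Each $f_R$ is bounded, has integral zero, and is supported in $B(R,C)$. Solving a Neumann problem in this ball gives a field $\cE_R'$ supported there, with $\dv\cE_R'=f_R$ in $\R^3$ and $\|\cE_R'\|_2\le C$. The balls have bounded overlap, so $\|\sum_R\cE_R'\|_2^2\le C\#\cX$.

Among $L^2$ fields with a given divergence, the gradient field has the least norm. As the $\zeta_j$ have disjoint supports,
\begin{align*}
D(\tilde\rho,\tilde\rho)&\le4\pi\Big[\Big(\sum_j\|\cE_j\|_2^2\Big)^{1/2}+C(\#\cX)^{1/2}\Big]^2\\
&\le\sum_jD(\tilde\rho_j,\tilde\rho_j)+C(|\Omega|\,\#\cX)^{1/2}+C\#\cX.
\end{align*}
The lemma follows from \eqref{J} and \eqref{count}.
\end{proof}

Taking no blocks, we see that \hy{B} implies $E(\Omega,z)\le C|\Omega|$ and $\#(\cL\cap\Omega)\le C|\Omega|$. So Lemma \ref{lem:apriori} applies to almost minimizing states in $\Omega_n$.

\step3{Lower bound} We follow the localization method of \cite{GS,2}, with errors proportional to $|\Omega|$. Let $u$ be a random vector with density $\varphi^2$, and let $\xi_g=\1_{g\ell\triangle+u}$, so that $\mathbb E\,\xi_g=\theta_g^2$. Since $V$ is quadratic, Onsager's inequality gives
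\begin{align*}
\mathbb E\,V(c\xi_g)&=V(c\theta_g^2)+\mathbb E\,V\big(c(\xi_g-\theta_g^2)\big)\\
&\ge V(c\theta_g^2)-\sum_i\frac{c_i^2}{d_i}\,\1\big(\dist(x_i,\partial(g\ell\triangle))\le1\big).
\end{align*}
The average over $g$ is not changed by the shift $u$. The Graf--Schenker inequality therefore implies
\begin{equation}\label{smooth}
V(c)\ge\Av_\ell V(c\theta_g^2)-\frac C\ell\sum_ic_i^2(1+d_i^{-1}).
\end{equation}

Let $\omega$ be almost minimizing in $\Omega=\Omega_n$, and let $\omega_g=\omega_{\theta_g}$, a state in $\Omega\cap K_g$. We have $\Av_\ell\theta_g^2=1$. The Cauchy--Schwarz inequality gives $|\nabla\theta_g|\le\|\nabla\varphi\|_2$, hence $\Av_\ell|\nabla\theta_g|^2\le C/\ell$. By the IMS formula,
$$\Av_\ell\langle\cT\rangle_{\omega_g}\le\langle\cT\rangle_\omega+\frac C\ell\langle\cN\rangle_\omega,\qquad\Av_\ell\langle\cN\rangle_{\omega_g}=\langle\cN\rangle_\omega.$$
Subadditivity of the entropy, averaged over the positions of the tiling, gives $S(\omega)\le\Av_\ell S(\omega_g)$. With \eqref{smooth} and Lemma \ref{lem:apriori} we obtain
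$$\cF(\omega,z)\ge\Av_\ell\cF(\omega_g,\theta_g^2z)-C|\Omega|/\ell.$$

If $K_g\subseteq\Omega$, the integrand is at least $e_\ell|\ell\triangle|$. The set of these $g$ has measure between $|\Omega|-|\partial_{C\ell}\Omega|$ and $|\Omega|$. For the other $g$, stability bounds the integrand below by $-C|K_g\cap\partial_{C\ell}\Omega|$, whose average is at least $-C|\partial_{C\ell}\Omega|$. By van Hove's condition,
$$\liminf_{n\to\infty}\frac{E(\Omega_n,z)}{|\Omega_n|}\ge e_\ell-\frac C\ell\qquad(\ell\ge1).$$
Thus $\bar e$ is finite and the lower limit is at least $\bar e$.

\step4{Upper bound} Fix $0<\gamma<1$. For each large $\ell$, choose a block of size $\ell$ with energy at most $(\bar e+\gamma)|\ell\triangle|$. Its $\Lambda$-translates have the same energy. There is $c>0$ such that, for all large integers $p$, each cell of the grid $p\Lambda$ contains the set $K^+$ of such a translate, with $\ell=cp$. The corresponding tetrahedron fills a fixed fraction $c_1>0$ of the cell.

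Take integers $p_1\gg\dots\gg p_k\gg1$, each a multiple of the next. Place one block in a cell of size $p_1$. Then, for $i=2,\dots,k$, place one block in each of its subcells of size $p_i$ which meets none of the earlier sets $K^+$. The subcells meeting a set $K^+$ of size $\ell$ have total volume $|\ell\triangle|(1+O(\ell^{-1/3}+p_i/\ell))$. Hence, when $p_k$ and all $p_i/p_{i+1}$ tend to infinity, the fraction not covered by tetrahedra tends to $(1-c_1)^k$. Fix $k$ and the $p_i$ so that this fraction is at most $\gamma$ and $cp_k\ge\ell_*$.

Repeat this pattern in each cell of size $p_1$ contained in $\Omega_n$. By van Hove's condition these cells cover all of $\Omega_n$ but a volume $o(|\Omega_n|)$. Lemma \ref{lem:glue}, with $C_0=(|\bar e|+1)|\triangle|$, gives
$$\limsup_{n\to\infty}\frac{E(\Omega_n,z)}{|\Omega_n|}\le\bar e+C\sqrt\gamma,$$
where $C$ does not depend on $\gamma$. Let $\gamma\to0$.\qed

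\subsection{Proof of Proposition \ref{prop:average}: the average is needed}

Let $\Omega_n=B_n\cup B_n'$, $n\ge1$, consist of two open balls of radius $w_n=10^n$ whose centers are at distance $w_n^2$. We take all these balls disjoint. Let $\cR$ consist of $\emptyset$ and the sets $gL\triangle$ and $gL\Omega_n$, with $g\in G$ and $L\ge1$. It lies in $\cR_\eta$ for a linear $\eta$.

Let $v(A,B)$ be the total volume of the connected components of $A$ which are contained in $B$. With $\theta\in[1/2,1)$ to be fixed below, put
$$E(A)=\sum_n\frac{\big(v(A,B_n)-\theta|B_n|\big)_+\big(v(A,B_n')-\theta|B_n|\big)_+}{|B_n|}.$$
This energy vanishes on connected sets, so $\bar e=0$. On the other hand $E(\Omega_n)=(1-\theta)^2|\Omega_n|/2$. It remains to check the assumptions.

Conditions \hy{A1} and \hy{A2} are clear. For $A'\subseteq A$ we have $v(A',B)\ge v(A,B)-|(A\setminus A')\cap B|$, which gives \hy{A4} on $\cM$.

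Suppose that the $n$th term of $E(gL\Omega_m)$ is positive. Then $w_n/2<Lw_m\le w_n$ and $|Lw_m^2-w_n^2|\le w_n$. This forces $m=n$, $L=1$ and $g\Omega_n=\Omega_n$. So almost every translate of a set in $\cR$ has zero energy, and \hy{A3} holds.

The $n$th term of $E(A\cap g\ell\triangle)$ is at most $|A\cap B_n|$. It vanishes unless $g\ell\triangle$ meets both balls, which requires $w_n\le C\sqrt\ell$. If $g\ell\triangle$ contains their closures, it equals the $n$th term of $E(A)$, and these $g$ have measure at most $|\ell\triangle|$. The other $g$ which contribute have measure at most $Cw_n\ell^2$. Hence $\Av_\ell E(A\cap g\ell\triangle)\le E(A)+C\ell^{-1/2}|A|$, which gives \hy{A5}.

For \hy{A6} take $\tau=0$, $E_g=0$ and $s_g=0$. The components of $\bigcup_{\mu\in\cP}T_{g\mu}$ are the nonempty polytopes $T_{g\mu}$. If $L\le\ell$, they have boundedly many vertices in total. Those contained in a ball then fill at most a fixed fraction of it, less than one, and we take $\theta$ at least this fraction. All energies in \hy{A6} then vanish, and $I=0$ will do. If $L>\ell$, put
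$$I_{g,g'}=2\sum_n\frac{v(T_g,B_n)\,v(T_{g'},B_n')}{|B_n|}\ge0.$$
Then \hy{A6.2}--\hy{A6.4} hold. So does \hy{A6.1}, because
$$\Phi_g(\Gamma)\le\sum_{w_n^2\le CL}|B_n|\le CL^{3/2}\le C\ell^{-3/2}|T|.$$
This completes the verification.\qed

\subsection{Proof of Lemma \ref{lem:aniso}: eccentric convex sets}

Let $K$ be convex and suppose that $\overline K$ contains a segment $[y,y+z]$. For $0\le t\le1$, the set $(1-t)\overline K+t(y+z)$ lies in both $\overline K$ and $\overline K+tz$. Hence
\begin{equation}\label{segment}
h_K(tz)\ge(1-t)^3.
\end{equation}

Let $a_n$ be the inradius of $K_n$. By \eqref{segment} and the inequality $|h_K(x)-h_K(x')|\le1-h_K(x-x')$, the functions $h_{K_n}(a_n\,\cdot)$ are uniformly Lipschitz. By John's ellipsoid theorem $K_n$ has width at most $6a_n$, so each of these functions vanishes somewhere on the sphere $|x|=6$.

Next, $h_{K_n}-h_{\Omega_n}\to0$ uniformly, and $1-h_{\Omega_n}(x)\le|\partial_{|x|}\Omega_n|/|\Omega_n|\to0$ locally uniformly. It follows that $a_n\to\infty$.

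Pass to a subsequence along which $\diam(K_n)/a_n\to\infty$, the direction of a diameter converges to a unit vector $e$, and $h_{K_n}(a_n\,\cdot)$ converges locally uniformly to a function $h$. Then $h$ is continuous and has a zero, and $h=1$ on $\R e$ by \eqref{segment}. The functions $h_{\Omega_n}(a_n\,\cdot)$ have the same limit.\qed

\end{document}
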